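\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}{\rm P}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spanning 3-manifolds via odd functions]{Spanning 3-manifolds for nonorientable \\ surfaces via odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a compact oriented 3-manifold. Boden and Karimi proved that a closed nonorientable surface $E\subset W\times I$ bounds an embedded 3-manifold if its mod 2 homology class and its normal Euler number both vanish. We give a short proof, valid in every compact oriented 4-manifold. The 3-manifold is the zero set of an odd function on a double cover of the complement of $E$. Near $E$ the function is given by a formula, and the only computation needed is that squaring doubles the degree of a map of circles.
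\end{abstract}

\maketitle

\section*{Introduction}
In \cite{BK}, Boden and Karimi derived slice obstructions for knots in thickened surfaces from the Gordon-Litherland pairing. Their results rest on one geometric statement, \cite[Theorem 2.1]{BK}. It says that if $W$ is a compact oriented 3-manifold and $E\subset W\times I$ is a closed, connected, nonorientable surface with $[E]=0$ in $H_2(W\times I;\ZZ/2)$ and normal Euler number $e(E)=0$, then $E$ is the boundary of a compact 3-manifold $V\subset W\times I$.

This paper gives a short proof of that statement, with any compact oriented 4-manifold in place of $W\times I$ (Theorem \ref{main}). The model is the two-valued function $\Real\sqrt z$ on the punctured plane, whose zero set is a single ray ending at the origin. We put one such ray in each normal plane of $E$. The hypothesis $[E]=0$ provides a double cover of the complement of $E$, on which square roots of normal vectors live. These square roots form a circle bundle with Euler number $e(E)/2=0$, so it has a section $\si$. The function $\Real(\sqrt z\,\overline{\si})$ is then defined all along $E$, and $V$ is the zero set of a generic extension.

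For surfaces in $S^4$, the theorem is due to Gluck \cite{Gluck} in the orientable case and to Gordon and Litherland \cite{GL} in general. Joseph, Meier, Miller and Zupan reproved these results using bridge trisections \cite{JMMZ}. Baykur and Sunukjian constructed spanning 3-manifolds for certain nonorientable surfaces with boundary \cite{BS}. The closest recent work is that of Hellsten \cite[Theorems 1.3 and 1.4]{Hellsten}, who treats codimension two submanifolds in all dimensions, with prescribed boundary. The statements proved below follow from his. What we contribute is the proof.

The arguments of \cite{BK} and \cite{Hellsten} both look for a normal field whose push-off of $E$ is null-homologous in the exterior. An arbitrary nowhere zero field need not have this property, and most of the work goes into finding one that does. In \cite{BK}, where a key step is credited to Ruberman, the fields are classified by twisted cohomology. Twisted Poincar\'e duality and the Mayer-Vietoris and Gysin sequences then show that the required homology class is realized. Hellsten calls such fields Seifert sections. As outlined in \cite[\S 1.3]{Hellsten}, he obtains them from a study of circle bundles that converts homotopy-theoretic obstructions into obstructions in mod 2 homology.

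Our proof has no such step, because we pass to the double cover before choosing a section, and there \emph{every} section works. We do not classify or modify sections, we compute no homology groups of the circle bundle, and we use no twisted coefficients. The tools are the mod 2 Thom class, the degree of a map of circles, and transversality.

The ingredients are individually well known. The halving of the normal Euler number in a double branched cover appears in Massey's proof of Whitney's conjecture \cite{Massey}. Zero sets of sections of a real line bundle over the complement serve as spanning hypersurfaces in work on Plateau's problem \cite{FS, GuL}. The expression $\Real(a\sqrt z)$, with $a$ a section of a square root of the conormal bundle, is the leading term in the theory of two-valued harmonic functions \cite{Donaldson}. We have not seen these ideas combined to prove the present theorem.

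Section \ref{sec1} states the standard facts we use. Section \ref{sec2} contains the whole proof of the main theorem, followed by comments on its hypotheses. Section \ref{sec3} adapts the proof to surfaces lying partly in the boundary of the 4-manifold, as they do in the applications in \cite{BK}.

\medskip\noindent
\textbf{Conventions.}
Manifolds and submanifolds are smooth, and the corners of $W\times I$ are rounded. Surfaces and 3-manifolds in a 4-manifold need not be orientable. Homology and cohomology have $\ZZ/2$ coefficients unless others are shown. We regard $S^1$ as the set of unit complex numbers.

\section{Preliminaries}\label{sec1}
This section fixes notation and recalls three standard facts, concerning the Thom class, the normal Euler number, and transversality.

\subsection{Basic notions}
Let $M$ be a compact 4-manifold and $E\subset\Int M$ a closed surface. Identify a closed tubular neighborhood $N\subset \Int M$ of $E$ with the unit disk bundle of the normal bundle, and write $\frac12N$ for the disk bundle of radius $\frac12$. Let $S\to E$ be the unit circle bundle. Its fibers are the \textit{meridians} of $E$, and its sections are the unit normal fields.

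The \textit{Thom class} $u\in H^2(M,M\sm E)$ takes the value $1$ on every normal disk, and its image in $H^2(M,\partial M)$ is Poincar\'e dual to $[E]\in H_2(M)$; see \cite[\S VI.11]{Bredon}.

\subsection{Normal Euler number}
Suppose that $M$ is oriented and $E$ is connected. The total space of the normal bundle is then oriented, so an isolated zero of a normal field has an integer index, even if $E$ is nonorientable. For a field with isolated zeros, the sum of the indices does not depend on the field. It is the \textit{normal Euler number} $e(E)$; see \cite[Appendix 1]{Massey} and \cite[\S 2]{LRS}.

Let $B\subset E$ be a disk, and trivialize $S|_B=B\times S^1$. Any unit normal field $v$ over $E\sm\Int B$ extends radially to a field with a single zero, at the center of $B$. Hence
\begin{equation}\label{euler}
\deg\big(v|_{\partial B}\co\partial B\to S^1\big)=\pm e(E).
\end{equation}

\subsection{Odd functions}
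Let $q\co\wt Y\to Y$ be a double cover of a manifold, with deck transformation $\tau$. A smooth function $f\co\wt Y\to\RR$ is \textit{odd} if $f\circ\tau=-f$, and \textit{regular} if $df\neq0$ at every zero. We put
$$V_f=q\big(f^{-1}(0)\big).$$
If $f$ is odd and regular, then $V_f$ is closed as a subset of $Y$, and it is a smooth hypersurface in $\Int Y$.

Odd functions are the sections of the line bundle $(\wt Y\times\RR)/(\tau,-1)$ over $Y$, and the regular ones are those transverse to the zero section. The relative transversality theorem for sections \cite[\S 14]{BJ} therefore takes the following form.

\begin{lemma}\label{extend}
Let $A\subset Y$ be a closed set containing a neighborhood of $\partial Y$, and let $f$ be a regular odd function defined over a neighborhood of $A$. Then some regular odd function on all of $\wt Y$ agrees with $f$ over $A$.
\end{lemma}

\section{Main theorem}\label{sec2}
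We now prove the main theorem. Taking $M=W\times I$ and $E$ connected and nonorientable gives \cite[Theorem 2.1]{BK}.

\begin{theorem}\label{main}
Let $M$ be a compact oriented 4-manifold and $E\subset\Int M$ a closed surface. Suppose that $[E]=0$ in $H_2(M;\ZZ/2)$ and that each component of $E$ has normal Euler number zero. Then $E=\partial V$ for some compact 3-manifold $V\subset\Int M$.
\end{theorem}

\begin{proof}
\textit{Step 1: a double cover.}
Put $Y=M\sm E$. In the exact sequence
$$H^1(Y,\partial M)\xrightarrow{\ \delta\ }H^2(M,Y)\longrightarrow H^2(M,\partial M),$$
the Thom class $u$ maps to the dual of $[E]=0$, so $u=\delta w$ for some $w$. The class $w$ vanishes on loops in $\partial M$, and $w(\partial\Delta)=u(\Delta)=1$ for every normal disk $\Delta$. Thus it defines a double cover $q\co\wt Y\to Y$ that is trivial over $\partial M$ and connected over every meridian.

Put $\wt S=q^{-1}(S)$. Over any disk $B\subset E$, an isometric trivialization $S|_B=B\times S^1$ lifts to a trivialization $\wt S|_B=B\times S^1$ in which
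\begin{equation}\label{chart}
q(x,z)=(x,z^2)\qquad\text{and}\qquad\tau(x,z)=(x,-z).
\end{equation}
In particular, $\wt S$ is a circle bundle over $E$.

\smallskip
\textit{Step 2: a section of $\wt S$.}
Here we treat each component separately, so assume that $E$ is connected. Fix a disk $B\subset E$. Since $E\sm\Int B$ deformation retracts to a graph and the fiber is connected, $\wt S$ has a section $\si$ over $E\sm\Int B$. Let $d$ be the degree of $\si|_{\partial B}$ in the chart \eqref{chart}. The unit normal field $q\circ\si$ equals $\si^2$ on $\partial B$, so \eqref{euler} gives
$$2d=\pm e(E)=0.$$
Hence $\si$ extends over $B$. We may take the resulting section to be smooth.

\smallskip
\textit{Step 3: an odd function.}
Define $f\co\wt S\to\RR$ in the charts \eqref{chart} by
\begin{equation}\label{formula}
f(x,z)=\Real\big(z\,\overline{\si(x)}\big).
\end{equation}
This is well defined: on each fiber, two charts differ by a lift of an isometry of $S^1$ through the squaring map, and such a lift is again an isometry. The function $f$ is odd. Its zeros on the fiber over $x$ are the simple zeros $z=\pm i\si(x)$, and $q$ sends both to the same unit normal vector $v(x)=-\si(x)^2$.

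Extend $f$ over $q^{-1}(N\sm E)=\wt S\times(0,1]$ so that it is independent of the radius. Over a collar of $\partial M$ disjoint from $N$, the cover is trivial; set $f=1$ on one sheet and $f=-1$ on the other. Apply Lemma \ref{extend}, with $A$ the union of $\frac12N\sm E$ and a smaller closed collar, to obtain a regular odd function $f$ on $\wt Y$. Put
$$V=E\cup V_f.$$
Since $V_f$ is closed in $M\sm E$, the set $V$ is compact. It misses $\partial M$, it is a smooth hypersurface away from $E$, and
$$V\cap\tfrac12N=\{\,t\,v(x)\mid x\in E,\ 0\leq t\leq\tfrac12\,\}\cong E\times[0,\tfrac12].$$
So $V$ is a compact 3-manifold with $\partial V=E$.
\end{proof}

\begin{remark}
Both hypotheses are necessary. If $E=\partial V$, then $[E]=0$, and the direction pointing into $V$ is a nowhere zero normal field on each component of $E$. For disconnected surfaces, it is therefore not enough that the total Euler number vanish. For example, two disjoint copies of $\RP^2$ in a 4-ball, with Euler numbers $2$ and $-2$, bound no embedded 3-manifold.
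\end{remark}

\begin{remark}
Only Step 2 uses the dimension or the orientation of $M$. Let $E$ be any closed codimension two submanifold in the interior of a compact manifold, with $[E]=0$ mod 2. The sole obstructions to sections of $S$ and $\wt S$ are their Euler classes in $H^2(E;\ZZ_\nu)$, where the coefficients are twisted by the normal bundle. Since $q$ has degree two on fibers, $e(S)=2e(\wt S)$. So if this group has no 2-torsion and $S$ has a section, then $\wt S$ has a section and $E$ bounds. This recovers the case of \cite[Theorem 1.4]{Hellsten} in which the ambient manifold is smooth and compact and the submanifold is closed.
\end{remark}

\section{Surfaces meeting the boundary}\label{sec3}
In this section, we run the same three steps relative to the boundary. This is not needed for Theorem \ref{main}, but it matches the way the theorem is used in \cite{BK}. There $\partial W=\Si$, and $E$ is the union of a spanning surface $F\subset\Si\times I$ for a knot with a surface in $W\times I$, such as a slice disk. For such a union, $e(E)$ is computed after rounding the corner and pushing $E$ into the interior.

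\begin{theorem}\label{relative}
Let $M$ be a compact oriented 4-manifold. Let $Z\subset M$ be a compact, connected, properly embedded surface with boundary $K\neq\varnothing$, and let $F\subset\partial M$ be a compact surface with $\partial F=K$. Suppose that $E=F\cup Z$ satisfies $[E]=0$ in $H_2(M;\ZZ/2)$ and $e(E)=0$. Then there is a compact 3-manifold $V\subset M$, with corners along $K$, such that $\partial V=E$ and $V\cap\partial M=F$.
\end{theorem}

\begin{proof}
Now let $N$ and $S$ be the normal disk and circle bundles of $Z$, and put $Y=M\sm Z$. Choose $N$ and a collar $C$ of $\partial M$ so that $Z$ and $N$ are products in $C$, and so that $F\cap N=\{t\,v(x)\mid x\in K,\ 0\leq t\leq1\}$ for a unit normal field $v$ along $K$. Let $X$ be the closure of $M\sm N$.

\smallskip
\textit{Step 1.} A mod 2 chain with boundary $F+Z$ represents a class in
$$H_3(M,N\cup\partial M)\cong H_3(X,\partial X)\cong H^1(X)\cong H^1(Y).$$
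Let $q\co\wt Y\to Y$ be the corresponding double cover. Duality takes the boundary map to restriction, so the restriction of this class to $\partial M\sm K$ is dual to $F\sm K$. In other words, over $\partial M\sm K$ the cover is obtained by cutting two copies along $F$ and regluing them crosswise. It is therefore connected over the meridians of $K$, and hence over all meridians of the connected surface $Z$. So the charts \eqref{chart} exist as before.

Choose a function $\rho\geq 0$ on $\partial M\sm K$ that is smooth and positive off $F$ and equals the distance to $F$ near $F\sm K$. Taking $\rho$ on one copy and $-\rho$ on the other gives a regular odd function $f_0$ with $V_{f_0}=F\sm K$. Extend $f_0$ and $v$ as products over $C\sm Z$ and $C\cap Z$, respectively.

\smallskip
\textit{Step 2.} For $x\in C\cap Z$, let $\si(x)\in\wt S$ be the lift of $-v(x)$ at which $f_0>0$. Fix a disk $B\subset Z\sm C$. Since $Z$ is connected, $Z\sm\Int B$ deformation retracts to the union of $C\cap Z$ and some arcs, so $\si$ extends over $Z\sm\Int B$. The normal field $-q\circ\si$ extends $v$. When the corner is rounded, it joins up with the inward normal to $\partial M$ along $F$, since both point into the quadrant between $F$ and $Z$. This gives a nowhere zero normal field on $E\sm\Int B$. By \eqref{euler}, $2\deg(\si|_{\partial B})=\pm e(E)=0$. So $\si$ extends over $Z$, smoothly after shrinking $C$. Extend $v$ over $Z$ by $v=-q\circ\si$.

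\smallskip
\textit{Step 3.} Define $f$ over $N\sm Z$ by \eqref{formula}, independently of the radius. Over $(N\cap C)\sm Z$, the regular odd functions $f$ and $f_0$ both vanish exactly over the rays through $v$, and both are positive at $\si$. So each is a smooth positive multiple of the other, and a partition of unity patches them to a regular odd function with the same zeros. Apply Lemma \ref{extend}, with $A$ the part of $Y$ lying in $\frac12N$ or in a smaller closed collar, and call the result $f$. Then $V=Z\cup V_f$ is compact, and it is a smooth hypersurface away from $E$. It agrees with $F\times[0,\varepsilon]$ in the smaller collar and with $\{t\,v(x)\mid x\in Z,\ 0\leq t\leq\frac12\}$ in $\frac12N$. Thus $\partial V=F\cup Z$ and $V\cap\partial M=F$.
\end{proof}

\end{document}
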